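\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathfrak F}
\newcommand{\Se}{\mathfrak{Sets}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Cyclic structures and left division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connes and Consani proved that the extensions to the cyclic category $\Lambda$
of a flat functor $\Delta\longrightarrow\Se$ are classified by left-ordered
groups with a cofinal central element. We give a short and elementary proof of
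this theorem. The elements of the functor are written as periodic sequences in
an ordered set, and each term of a rotated sequence is shown to depend on only
two terms of the original one. This function of two variables is the left
division $(u,v)\mapsto u^{-1}v$ of the group. The group axioms and the invariance
of the order follow directly from functoriality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to explain by a direct argument why ordered groups
appear when the points of the topos $\hat\Delta$ of simplicial sets are compared
with the cyclic category $\Lambda\supset\Delta$ of \cite{Co}. A point of
$\hat\Delta$ is given by an \emph{interval}, that is, a totally ordered set $I$
with least element $b$ and greatest element $t\neq b$ (\cite{MM}, VIII.8). Its
flat functor $\cF_I:\Delta\longrightarrow\Se$ sends $[n]$ to the set of sequences
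$b=\beta_0\leq\dots\leq\beta_{n+1}=t$. For $I=[0,1]$ these sets are the standard
simplices. Rotating their vertices extends $\cF_I$ to $\Lambda$, and this
extension produces the circle action on the geometric realization of a cyclic
set (\cite{Lo}, \S7.1).

In \cite{CC}, Connes and Consani called any extension of $\cF_I$ to $\Lambda$ a
\emph{cyclic structure} on the point $p_I$ defined by $I$, and they determined
all of them. Their main result (\cite{CC}, Theorem 5.1) is the following.

\begin{thmintro}[Connes--Consani]
Let $I$ be an interval, and let $G$ be the ordered set obtained from the
lexicographic product $\Z\times I$ by gluing $(n,t)$ to $(n+1,b)$ for every $n$.
The cyclic structures on $p_I$ are in bijection with the group laws on $G$ for
which

$(a)$ left translations preserve the order;

$(b)$ $(n,b)(m,u)=(m,u)(n,b)=(n+m,u)$ for all $n,m\in\Z$ and $u\in I$.
\end{thmintro}

The difficult part is to obtain a group from a cyclic structure. The only earlier
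proof known to us is that of \cite{CC}, \S5.2 (we refer throughout to the arXiv
version). It identifies the circle $I/(b\sim t)$ with the realization at $p_I$
of a cyclic set, and makes it a group by using the left exactness of
realization. It then defines an integer-valued function from a triangulation of
the square of this circle. That function is shown to be a $2$-cocycle by
comparison with a second one on the $7+12+6$ non-degenerate simplices of positive
dimension of the cube of the circle. Finally, the corresponding central extension
is ordered and identified with $G$.

The proof given here needs none of these steps, because it works on $G$ from the
start and looks for the division instead of the product. We write the elements of
$\cF_I$ as periodic sequences $x:\Z\to G$. A cyclic structure is then an operation
$x\cdot f$ of periodic maps $f:\Z\to\Z$ on these sequences, and the bijection of
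the theorem is given by
\begin{equation}\label{formula}
(x\cdot f)(k)=x(f(0))^{-1}\,x(f(k)).
\end{equation}
The main observation (Lemma \ref{key}) is that, for any cyclic structure, the left
side of \eqref{formula} depends only on the two elements $x(f(0))$ and $x(f(k))$.
One can therefore use \eqref{formula} to define the division. Section
\ref{secprelim} fixes the notation, Section \ref{secgroup} treats the easy
direction, and the converse is proved in \S\ref{secproof}. The description of
$\cF_I$ is the only fact taken from the literature. In \S\ref{secreal}, which is
not needed for the theorem, we check that the group law agrees with that of
\cite{CC} and recover its action on the realizations of cyclic sets.

The tools are known. The model of $\Lambda$ by periodic maps and its duality come
from \cite{FT,El}. Both are used in \cite{CC}, where $G$ with its shift appears in
\S5.3 as an archimedean set. The easy direction is Proposition 4.2 of \cite{CC},
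proved there with generators and relations; it is akin to the cyclic structure
on the nerve of a group with a central element (\cite{Lo}, 7.3.3). Working with
larger and larger finite subsets of the circle is the method by which Besser
\cite{Be} and Drinfeld \cite{Dr} simplified geometric realization, and versions of
Lemma \ref{enum} occur in \cite{Be}, \S6 and \cite{CC2}, \S3.1. The description of
a group by its division goes back to Ward \cite{Wa} and Furstenberg \cite{Fu}.
What we add is Lemma \ref{key} and the deduction of the theorem from it.

\section{The periodic maps and the chains. The cyclic structures}\label{secprelim}

This section rewrites the definition of a cyclic structure in terms of periodic
sequences.

\subsection{The cyclic category and its transposition}

For $n,m\geq0$, let $\cP(n,m)$ be the set of non-decreasing maps
$\varphi:\Z\to\Z$ with $\varphi(i+n+1)=\varphi(i)+m+1$ for all $i$. The category
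$\Lambda$ has objects $[n]$, $n\geq0$, and $\Hom_\Lambda([n],[m])$ is the quotient
of $\cP(n,m)$ by $\varphi\sim\varphi+m+1$. The translations $T_a(i)=i+a$ lie in
every $\cP(n,n)$, and the usual cyclic generator $\tau$ is the class of $T_{-1}$.
A morphism of $\Delta$, that is, a non-decreasing map
$\{0,\dots,n\}\to\{0,\dots,m\}$, is identified with its periodic extension to
$\Z$. These extensions are the $\varphi\in\cP(n,m)$ with
$\varphi(-1)<0\leq\varphi(0)$.

The condition
\[
\varphi(i)\geq j\iff i\geq\varphi^*(j)\qquad(i,j\in\Z)
\]
determines each of $\varphi\in\cP(n,m)$ and $\varphi^*\in\cP(m,n)$ from the other,
and so defines a bijection between these two sets, the \emph{transposition}. It
gives at once
\begin{equation}\label{transp}
(\psi\circ\varphi)^*=\varphi^*\circ\psi^*,\qquad
(\varphi+m+1)^*=\varphi^*-(n+1),\qquad
\varphi\in\Delta\iff\varphi^*(0)=0.
\end{equation}
For $\varphi\in\Delta$ the transpose restricts to the usual dual map
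$\{0,\dots,m+1\}\to\{0,\dots,n+1\}$, and the functor $\cF_I$ is defined on
morphisms by $\cF_I(\varphi)(\beta)=\beta\circ\varphi^*$. Thus the surjection
$\sigma_j$ deletes the term $\beta_{j+1}$ and the injection $\delta_j$ doubles the
term $\beta_j$, as in \cite{CC}, \S2.4.

\subsection{The chains of an interval}

Fix an interval $I$ and let $G$ be as in the theorem. Put
\[
\theta(n,u)=(n+1,u),\qquad e=(0,b),\qquad z=\theta(e).
\]
Then $\theta$ is an order automorphism of $G$, the segment $[e,z]$ is a copy of
$I$, and every $\theta$-orbit meets $[e,z)$ exactly once.

\begin{defn}
Let $E(n)$ be the set of non-decreasing maps $x:\Z\to G$ with
$x(i+n+1)=\theta(x(i))$ for all $i$. An \emph{$n$-chain} is an element $x\in E(n)$
with $x(0)=e$. We write $F(n)$ for the set of $n$-chains.
\end{defn}

Restriction to $\{0,\dots,n+1\}$ identifies $F(n)$ with $\cF_I([n])$, and
$\varphi\in\Delta$ acts on chains by $x\mapsto x\circ\varphi^*$.

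\begin{lem}\label{enum}
Any finite union of $\theta$-orbits is contained in the image of an injective
chain.
\end{lem}

\begin{proof}
List $e$ and the points where the orbits meet $[e,z)$ in increasing order, as
$r(0)<\dots<r(N)$, and extend by $r(i+N+1)=\theta(r(i))$.
\end{proof}

The image of any $x\in E(n)$ is a finite union of orbits. If it lies in the image
of an injective $N$-chain $r$, we say that $r$ \emph{refines} $x$. In that case
$x=r\circ h$ with $h=r^{-1}\circ x\in\cP(n,N)$, and $h(0)=0$ when $x$ is a chain.

\subsection{The cyclic structures as operations on chains}

A cyclic structure on $p_I$ is a functor $\tilde\cF:\Lambda\longrightarrow\Se$
whose restriction to $\Delta$ is $\cF_I$. Write $x\cdot\varphi^*$ for
$\tilde\cF(\varphi)(x)$. By \eqref{transp}, to give a cyclic structure is to give
a chain $x\cdot f\in F(m)$ for all $x\in F(n)$ and $f\in\cP(m,n)$, in such a way
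that
\begin{align}
x\cdot f&=x\circ f\quad\text{if }f(0)=0,\tag{C1}\label{C1}\\
(x\cdot f)\cdot g&=x\cdot(f\circ g),\tag{C2}\label{C2}\\
x\cdot(f+n+1)&=x\cdot f.\tag{C3}\label{C3}
\end{align}
These conditions say respectively that $\tilde\cF$ extends $\cF_I$ (and hence
preserves identities), that it preserves composition, and that it is well defined
on equivalence classes.

\section{The cyclic structure associated to an admissible group law}
\label{secgroup}

This section contains the easy half of the theorem. Call a group law on $G$
\emph{admissible} if it satisfies $(a)$ and $(b)$. Condition $(b)$ is equivalent
to its case $n=1$, namely
\begin{equation}\label{central}
uz=zu=\theta(u)\qquad\text{for all }u\in G.
\end{equation}
Indeed, \eqref{central} with $u=e$ shows that $e$ is the neutral element. Then
$z^n=\theta^n(e)=(n,b)$, and multiplication by $z^n$ on either side is $\theta^n$.

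\begin{prop}\label{easy}
For every admissible group law, formula \eqref{formula} defines a cyclic structure
on $p_I$. Distinct laws give distinct cyclic structures.
\end{prop}

\begin{proof}
Left translations preserve the order and commute with $\theta$, which is a right
translation. Hence they act on each $E(m)$. Every $y\in E(m)$ has exactly one left
translate which is a chain, namely $\nu(y)=y(0)^{-1}y$, and \eqref{formula} reads
$x\cdot f=\nu(x\circ f)$. Now \eqref{C1} holds because $x\circ f$ is a chain when
$f(0)=0$. Next, \eqref{C2} holds because $\nu(x\circ f)\circ g$ is a left translate
of $x\circ f\circ g$. Finally, \eqref{C3} holds because $x\circ(f+n+1)$ is the
left translate of $x\circ f$ by $z$.

Given $u,v\in G$, Lemma \ref{enum} provides a chain $r$ and integers $i,j$ with
$r(i)=u$ and $r(j)=v$. Then $u^{-1}v=(r\cdot T_i)(j-i)$. So the cyclic structure
determines the inverse of every left translation, and hence the law.
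\end{proof}

\section{Classification by left division}

We now prove the converse, and then compare the result with the constructions of
\cite{CC}.

\subsection{The classification theorem}

The theorem of the introduction takes the following precise form.

\begin{thm}\label{main}
For every interval $I$, formula \eqref{formula} defines a bijection from the set
of admissible group laws on $G$ onto the set of cyclic structures on $p_I$.
\end{thm}

Before the proof we deduce the other formulation given in \cite{CC}.

\begin{cor}
Up to isomorphism, intervals with a cyclic structure correspond bijectively to
pairs $(H,\zeta)$, where $H$ is a left-ordered group and $\zeta>1$ is a central
element such that $[1,\zeta]$ generates $H$.
\end{cor}

\begin{proof}
An admissible law makes $(G,z)$ such a pair. Conversely, given $(H,\zeta)$, take
$I=[1,\zeta]$. The map $(n,u)\mapsto\zeta^nu$ is an order isomorphism of $G$ onto
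the set of elements of $H$ lying between two powers of $\zeta$. This set is a
subgroup: if $g,h\in[\zeta^{-n},\zeta^n]$, left invariance and centrality give
$g^{-1}\in[\zeta^{-n},\zeta^n]$ and $gh\in[\zeta^{-2n},\zeta^{2n}]$. It contains
$I$, so it is all of $H$. Thus $(H,\zeta)$ is canonically isomorphic to $(G,z)$
with an admissible law. The result follows from Theorem \ref{main}, since
\eqref{formula} is compatible with isomorphisms of intervals.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{secproof}

Fix a cyclic structure on $p_I$. By Proposition \ref{easy}, it remains to find an
admissible law for which \eqref{formula} holds.

\begin{lem}\label{key}
There are maps $D_u:G\to G$, for $u\in G$, such that
\begin{equation}\label{div}
(x\cdot f)(k)=D_{x(f(0))}\big(x(f(k))\big)
\end{equation}
for all $n,m\geq0$, $x\in F(n)$, $f\in\cP(m,n)$ and $k\in\Z$.
\end{lem}

\begin{proof}
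We must show that $(x\cdot f)(k)$ depends only on $u=x(f(0))$ and $v=x(f(k))$.
Let $r$ be an injective chain refining $x$, so that $x=r\circ h$ with $h(0)=0$.
Put
\[
i=r^{-1}(u)=h(f(0)),\qquad j=r^{-1}(v)=h(f(k)).
\]
Then $h\circ f=T_i\circ g$, where $g=h\circ f-i$ satisfies $g(0)=0$ and
$g(k)=j-i$. By \eqref{C1} and \eqref{C2},
\[
x\cdot f=(r\cdot h)\cdot f=r\cdot(T_i\circ g)=(r\cdot T_i)\circ g,
\qquad\text{so}\qquad
(x\cdot f)(k)=(r\cdot T_i)(j-i).
\]
The last expression involves only $r$, $u$ and $v$. If $(x',f',k')$ is another
triple with the same $u$ and $v$, Lemma \ref{enum} allows us to choose a single
$r$ refining both $x$ and $x'$. Hence $(x\cdot f)(k)=(x'\cdot f')(k')$. Every
pair $(u,v)$ does occur: choose $r$ with $r(i)=u$, $r(j)=v$ and take the triple
$(r,T_i,j-i)$.
\end{proof}

\begin{lem}\label{rules}
The maps $D_u$ have the following properties.

$(i)$ $D_e=\id$ and $D_z\circ\theta=\id$.

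$(ii)$ $D_u$ sends $u$ to $e$, is non-decreasing, and commutes with $\theta$.

$(iii)$ $D_{D_u(v)}\circ D_u=D_v$ for all $u,v\in G$.
\end{lem}

\begin{proof}
Let $u,v,w\in G$. By Lemma \ref{enum} there are an injective $N$-chain $r$ and
integers $i,j,k$ with $r(i)=u$, $r(j)=v$ and $r(k)=w$.

$(i)$ By \eqref{C1} and \eqref{C3} one has $r\cdot T_0=r=r\cdot T_{N+1}$.
Evaluating at $k$ with \eqref{div} gives $D_e(w)=w=D_z(\theta(w))$.

$(ii)$ The sequence $y=r\cdot T_i$ is an $N$-chain, and by \eqref{div}
\[
D_u(r(l))=y(l-i)\qquad\text{for all }l\in\Z.
\]
Hence $D_u(u)=y(0)=e$ and $D_u(\theta(v))=y(j-i+N+1)=\theta(D_u(v))$. If
$v\leq w$, then $j\leq k$, and so $D_u(v)\leq D_u(w)$.

$(iii)$ By \eqref{C2} one has $y\cdot T_{j-i}=r\cdot T_j$. Evaluate at $k-j$ with
\eqref{div}. The left side gives $D_{y(j-i)}(y(k-i))=D_{D_u(v)}(D_u(w))$, and the
right side gives $D_v(w)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
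Put $u'=D_u(e)$. By $(i)$ and by $(iii)$ with $v=e$, we have
$D_{u'}\circ D_u=\id$, and likewise $D_{u''}\circ D_{u'}=\id$. So $D_{u'}$ is
bijective, and $D_u$ is its inverse. Now $(iii)$ reads
\[
D_v\circ D_u^{-1}=D_{D_u(v)},
\]
which shows that the $D_u$ form a group $\Gamma$ of permutations of $G$. The maps
$L_u=D_u^{-1}$ also exhaust $\Gamma$, and $L_u(e)=u$ by $(ii)$. Evaluation at $e$
is therefore a bijection $\Gamma\to G$. It carries composition to the group law
\[
uv=(L_u\circ L_v)(e)=L_u(v)
\]
on $G$. By $(ii)$, each $L_u$ is the inverse of an increasing bijection which
commutes with $\theta$. So the order is left invariant, and
$uz=L_u(\theta(e))=\theta(u)$. By $(i)$ we have $L_z=\theta$, that is,
$zu=\theta(u)$. Thus the law is admissible. Since $D_u(v)=u^{-1}v$, equation
\eqref{div} is exactly \eqref{formula}.
\end{proof}

\begin{rem}
Condition \eqref{C3} was used only to obtain $zu=\theta(u)$, and in Proposition
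\ref{easy} this identity was used only to obtain \eqref{C3}. The same proof
therefore classifies the extensions of $\cF_I$ to the paracyclic category, whose
sets of morphisms are the $\cP(n,m)$. They correspond to the group laws on $G$
which satisfy $(a)$ and $uz=\theta(u)$ for all $u$, with $z$ not required to be
central. Centrality plays the same role for nerves of groupoids in \cite{CMS},
\S4.4.
\end{rem}

\subsection{Relation with the geometric realization of cyclic sets}\label{secreal}

Fix a cyclic structure on $p=p_I$ and give $G$ the corresponding law. Since
$(\tau^i)^*=T_i$, the morphism $\tau^i$ acts on chains by $\tau^i_*x=x\cdot T_i$,
and \eqref{formula} gives
\[
x(i)\,(\tau^i_*x)(k)=x(i+k).
\]
Modulo $z^\Z$, this is the relation which characterizes the group law on
$I/(b\sim t)$ in Lemma 5.4 of \cite{CC}. On $F(1)=I$ the generator $\tau$ acts by
$u\mapsto u^{-1}z$. For $u,v$ strictly between $e$ and $z$ we have $e<uv<z^2$, and
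$uv\geq z$ exactly when $v\geq u^{-1}z$. Hence the cocycle of the section $[e,z)$
of $G\to G/z^\Z$ is the one in Lemma 5.7 of \cite{CC}, and the two constructions
give the same law on $G$.

We finish with the action of $G/z^\Z$ on the realization
$|S|_p=S\otimes_\Delta\cF_I$ of a cyclic set $S$ (\cite{CC}, Theorem 4.4). The
argument is that of \cite{Be,Dr}, with $G$ in place of the real line.

\begin{prop}
There is a unique right action of $G/z^\Z$ on $|S|_p$ such that
\[
[s,x]\triangleleft x(i)=[s\tau^{-i},\tau^i_*x]
\qquad\text{for all }s\in S_n,\ x\in F(n),\ i\in\Z.
\]
\end{prop}

\begin{proof}
For $f=\varphi^*\in\cP(m,n)$ and $s\in S_m$, write $fs=s\varphi\in S_n$. Then
$|S|_p$ is the quotient of $\coprod_nS_n\times F(n)$ by the relations
$(fs,x)\sim(s,x\circ f)$ with $f(0)=0$. Let $\|S\|$ be the quotient of
$\coprod_nS_n\times E(n)$ by the same relations, with $f$ arbitrary.

For $(s,x)\in S_n\times E(n)$, choose an injective chain $r$ refining $x$ and put
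\[
\rho(s,x)=[(r^{-1}\circ x)s,\,r]\in|S|_p.
\]
This class does not change when $r$ is replaced by a refinement $r_1$, because
$r=r_1\circ h$ with $h(0)=0$. By Lemma \ref{enum} it is thus independent of $r$.
Using the same $r$ for $x$ and $x\circ f$ gives $\rho(fs,x)=\rho(s,x\circ f)$, so
$\rho$ is defined on $\|S\|$. The relation $((r^{-1}\circ x)s,r)\sim(s,x)$ holds in
$\|S\|$, and it holds in $|S|_p$ when $x$ is a chain. So $\rho$ is inverse to the
natural map $|S|_p\to\|S\|$.

The group $G$ acts on $\|S\|$ on the right by $[s,x]\triangleleft u=[s,u^{-1}x]$.
The element $z$ acts trivially, since $z^{-1}x=x\circ T_{-n-1}$ and $T_{-n-1}$ acts
trivially on $S_n$. If $x$ is a chain, then
$x(i)^{-1}x=(x\cdot T_i)\circ T_{-i}$, which gives the stated formula. This formula
determines the action, because by refinement any point of $|S|_p$ has a
representative $(s,x)$ in which $x$ takes a prescribed value.
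\end{proof}

\end{document}
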